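\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Results for Multistep Height Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the Abraham--Newman multistep height model on the square lattice indicate that its critical exponents vary with the multistep energy $\epsilon_1$ and match those of the O$(n)$ loop model with $n\le1$. We prove that on an infinite family of decorated lattices the two models are exactly equivalent, with $n$ given by a ratio of finite-cell partition functions. For the simplest of these lattices, the equivalence and Nienhuis's solution give the critical line and its continuously varying exponents exactly, and show that $n<1$. For the square lattice we determine what happens at the stability limit $\epsilon_1\to-\tau$, where O$(1/2)$ criticality had been conjectured. We prove that the limiting free energy instead has a first-order kink, with latent heat $2\tau$ per site.
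\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In 1988 Abraham and Newman showed that the Peierls contours of the planar Ising model can be read as the level lines of a crystal surface on a substrate~\cite{AN88,AFNP}. These surfaces have two special features. All their steps have unit height, and they contain no corrals, that is, no regions enclosed by higher ground. Two decades later the same authors kept the second feature and gave up the first. They admitted multiple steps at an energy $\epsilon_1$ beyond the single-step energy $\tau$~\cite{AN09}.

Drake, Machta, Deng, Abraham and Newman~\cite{Drake} simulated this model on the square lattice for $\tau=2$ and $-1\le\epsilon_1\le2$. They found exponents that change with $\epsilon_1$ and agree with those of the honeycomb O$(n)$ loop model~\cite{DMNS}. That model is a gas of disjoint loops, in which a loop with $t$ edges has weight $nK^t$. For $0<n\le2$ Nienhuis~\cite{Ni} located its dilute critical point at
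\begin{equation}
K_c(n)=\big(2+\sqrt{2-n}\,\big)^{-1/2}
\label{eq:Kc}
\end{equation}
and obtained its exponents. His solution is supported by the Bethe ansatz~\cite{Bethe} and is accepted as exact, although for general $n$ it is not a mathematical theorem. The fits in Ref.~\cite{Drake} gave $0.57\lesssim n\lesssim0.78$ and led to the conjecture
\begin{equation}
n=\tfrac12\big\{1+\tanh[(\epsilon_1+2)/2\pi]\big\},
\label{eq:conj}
\end{equation}
which was designed to give $n=1/2$ at the stability limit $\epsilon_1=-2$. The authors raised the possibility of an exact mapping, and noted that the apparent variation of the exponents might be only a finite-size crossover. We know of no later analytical work on these questions.

Here we give exact results of two kinds. The first is an exact mapping to the O$(n)$ model, valid at every temperature on an infinite family of lattices (Theorem~1). It explains how a fugacity $n\ne1$ arises although the height model assigns no weight to the number of loops. Multiple steps make convex and concave bends of a level line unequal, and every closed line has a fixed excess of convex bends. For the simplest lattice we obtain the whole critical line (Theorem~2). The second result concerns the square-lattice model of Ref.~\cite{Drake} itself. At the stability limit its transition becomes first order, contrary to the premise of Eq.~(\ref{eq:conj}) (Theorem~3). The mapping requires a sublattice of bonds on which multiple steps are forbidden, and we do not compute $n(\epsilon_1)$ for the uniform square lattice.

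Several ingredients are old. Summing over decorations goes back to work on the Ising model~\cite{Fisher}. It has been applied to loop models on the 3-12 and martini lattices~\cite{decor}, where it changes $K$ but not $n$. Trading a loop weight for turning weights is the idea of Refs.~\cite{BKW,Ni}, where the turning weights are complex for $n<2$. Cardy~\cite{Cardy} predicted varying exponents from orientation-dependent contacts in a different problem, that of oriented polymers. The competition of energy and entropy in Theorem~3 resembles that in the large-$q$ Potts model~\cite{KS}.

Section~\ref{sec:model} defines the models and Sec.~\ref{sec:quantities} the quantities that we study. Section~\ref{sec:methods} develops two methods for summing over heights, which are applied in Sec.~\ref{sec:results}. Section~\ref{sec:discussion} discusses what remains open.

\section{The Multistep Height Model}
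\label{sec:model}

Each lattice site $u$ carries an integer height $h(u)\ge0$, which vanishes outside a finite region. A configuration is \emph{allowed} if every site is joined to the exterior by a path along which $h$ never increases. This is the no-corrals rule. At temperature $T$, a bond whose ends differ in height by $m$ has weight
\begin{equation}
w_0=1,\qquad w_m=xy^{m-1}\quad(m\ge1),\qquad x=e^{-\tau/T},\quad y=e^{-(\tau+\epsilon_1)/T},
\label{eq:w}
\end{equation}
where $\tau>0$ and $\epsilon_1>-\tau$. These are the weights produced by the acceptance probabilities used in Ref.~\cite{Drake}. (The verbal definition there can also be read as charging $\epsilon_1$ for every unit of a multiple step. Theorem~1 covers that reading as well, while Theorems~2 and~3 use Eq.~(\ref{eq:w}).)

In the \emph{square-lattice model} the region is an $L\times L$ box with $N=L^2$ sites, and every bond has the weights (\ref{eq:w}).

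A \emph{framed lattice} starts from the triangular lattice, whose sites we call hubs and whose bonds form the frame. The region $\Lambda$ is a finite set of hubs with connected complement. Number the three bond directions $i=1,2,3$, and let corner $i$ of a triangle be the one opposite its side of direction $i$. A frame bond of direction $i$ has weight $1$ if its ends are level and $v_i>0$ if they differ by one. Larger steps on the frame are forbidden.

In every triangle that meets $\Lambda$ we place a copy of a fixed finite connected graph, the \emph{cell}, which shares only the three corners with the rest of the lattice. The copies in up and down triangles are related by a half turn. Cell bonds have the weights (\ref{eq:w}), so they carry steps of any size. The no-corrals rule applies to the whole lattice.

The cell is arbitrary. It can be a large triangular piece of the square-lattice model, so the frame can be an arbitrarily small fraction of all bonds. The simplest cell is one site bonded to the three corners. It gives the triakis triangular lattice, on which two thirds of the bonds carry multiple steps.

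\section{Quantities of Interest}
\label{sec:quantities}

\begin{description}
\item[Order parameter, bare fraction and height] These are the spatial averages of $(-1)^h$, of the indicator of $h=0$, and of $h$. On a framed lattice we average over hubs. We denote the expected bare fraction by $\phi$. At a critical point the three quantities scale as $L^{-\beta/\nu}$, $L^{-\beta'/\nu}$ and $B\ln L$.

\item[Critical exponents] In the O$(n)$ model let the height be the number of loops surrounding a point, and write $n=-2\cos(\pi g/4)$ with $4\le g\le6$. The Coulomb gas values at $K=K_c(n)$~\cite{Ni,Du,CZ,SSW}, collected in Ref.~\cite{Drake}, are
\begin{equation}
\frac\beta\nu=\frac{6-g}{g},\quad
\frac{\beta'}\nu=\frac{(g-2)(6-g)}{8g},\quad
\frac\gamma\nu=\frac{4g-12}{g},\quad
\frac\alpha\nu=6-\frac{32}{g},\quad
B=\frac{g-4}{\pi g}\cot\frac{\pi g}{4}.
\label{eq:exps}
\end{equation}
Here $\gamma$ and $\alpha$ describe the susceptibility and the specific heat.

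\item[Steps and free energy] A bond is \emph{stepped} if its ends have different heights. Let $S$ be the number of stepped bonds and $\mathcal L$ the sum of the step sizes. For the square lattice put
\begin{equation}
\delta=(\tau+\epsilon_1)/T,\qquad \xi=e^{\epsilon_1/T},\qquad \lambda=\xi^2/\delta .
\label{eq:lambda}
\end{equation}
The weight of a configuration is then $\xi^Se^{-\delta\mathcal L}$. We write $Z_L(\delta,\lambda)$ for the partition function and $f(\delta,\lambda)=\lim_{L\to\infty}N^{-1}\ln Z_L$ for the reduced free energy.
\end{description}

\section{Analytical Methods}
\label{sec:methods}

\subsection{Summation over cells}

Fix the heights of the corners of a cell. Sum the weight of the cell over those interior heights for which every interior site has a non-increasing path, within the cell, to a corner. Call the result $Z^0$ if the corners are level. Call it $Z_i^+$ if corner $i$ is one unit above the other two, and $Z_i^-$ if it is one unit below them. These sums are finite and positive, and they are unchanged by a common shift of the corner heights.

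\medskip\noindent\textbf{Theorem 1.} \emph{On a framed lattice, the hub heights are distributed exactly as the numbers of surrounding loops in a gas of disjoint loops on the dual honeycomb lattice. Each loop has a factor $n$, and a factor $K_i$ for each turn around a corner of type $i$, where}
\begin{equation}
n=\prod_{i=1}^3\frac{Z_i^+}{Z_i^-},\qquad
K_i=\frac{\sqrt{Z_i^+Z_i^-\,v_jv_k}}{Z^0},\qquad\{i,j,k\}=\{1,2,3\}.
\label{eq:map}
\end{equation}
\emph{The partition functions of the two models differ by one factor $Z^0$ per cell.}

\medskip\noindent\emph{Proof.} We first show that the nonlocal no-corrals rule factorizes. A configuration is allowed if and only if
\begin{enumerate}
\item[(i)] the hub heights are allowed on the frame alone, and
\item[(ii)] every interior site has a non-increasing path within its cell to a corner.
\end{enumerate}
Sufficiency follows by joining paths. For necessity, a path from an interior site can leave its cell only through a corner, which gives (ii). Successive hubs on any path belong to a common triangle, so the portion between them can be replaced by a frame bond. The new path is still non-increasing, which gives (i). The cells can therefore be summed independently, and each contributes $Z^0$, $Z_i^+$ or $Z_i^-$.

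The corners of a triangle take at most two heights, so either none or two of its sides are stepped. The duals of the stepped frame bonds thus form disjoint loops. The hubs along the inner rim of a loop have a common height, and so do those along its outer rim. By (i) the inner rim is the higher one. Hence the height of a hub is the number of loops around it. Conversely, any family of disjoint loops in $\Lambda$ defines allowed hub heights, since one can walk at constant height to the innermost surrounding loop, step down across it, and repeat.

Now traverse a loop counterclockwise. In each triangle it turns by $60^\circ$ around one corner. At a left turn that corner is inside the loop and the cell contributes $Z_i^+$. At a right turn the corner is outside and the cell contributes $Z_i^-$. Let $N_i^+$ and $N_i^-$ count these turns.

The direction of travel makes a closed walk on a cycle of six directions, and it winds once around this cycle. Each of the six gaps between neighboring directions is therefore crossed once more leftward than rightward. Each corner type corresponds to two opposite gaps, so $N_i^+-N_i^-=2$. Share each factor $v_j$ equally between its two triangles. Relative to level cells, the weight of the loop is then
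\[
\prod_{i=1}^3\left(\frac{Z_i^+\sqrt{v_jv_k}}{Z^0}\right)^{N_i^+}\left(\frac{Z_i^-\sqrt{v_jv_k}}{Z^0}\right)^{N_i^-}
=n\prod_{i=1}^3K_i^{N_i^++N_i^-}.\qquad\square
\]

When $K_1=K_2=K_3$ the loop gas is the honeycomb O$(n)$ model. The fugacity $n$ does not depend on the frame weights. For any cell with $n\le2$, the three equations $K_i=K_c(n)$ therefore have a unique positive solution $(v_1,v_2,v_3)$. The proof did not use the form of the $w_m$, and it applies to any positive step weights for which the cell sums converge.

\subsection{Summation over growth orders}

Near the stability limit steps are large and heights behave like real numbers. Let $G$ be a finite connected graph, possibly with multiple bonds, which has a root at height zero and $k$ other vertices. Let $I(G)$ be the integral of $\exp(-\sum_{\rm bonds}|\Delta h|)$ over positive real heights at these $k$ vertices, subject to the condition that each has a lower neighbor.

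List the vertices $u_1,\dots,u_k$ by increasing height. The condition says that each $u_j$ is adjacent to the root or to an earlier vertex, and we call such a list a growth order. Let $q_j$ be the number of bonds leaving $\{{\rm root},u_1,\dots,u_{j-1}\}$, and let $d_j\ge1$ of them end at $u_j$. The gap between the $(j-1)$th and $j$th heights has coefficient $q_j$ in $\sum|\Delta h|$. Integrating over the gaps gives
\begin{equation}
I(G)=\sum_{\rm orders}\ \prod_{j=1}^k\frac1{q_j}
=\mathbb E\Big[\prod_{j=1}^k\frac1{d_j}\Big].
\label{eq:eden}
\end{equation}
The expectation refers to Eden growth~\cite{Eden}, in which a uniformly chosen outgoing bond is followed at each stage, so that an order has probability $\prod_jd_j/q_j$. In every order $\sum_jd_j$ is the number of bonds of $G$. Eden growth has been compared with single-peak labelings, under a different measure, in Ref.~\cite{BP}.

We apply Eq.~(\ref{eq:eden}) to the square-lattice model, with $h$ extended by zero to the whole plane. The \emph{pattern} $\Gamma$ of a configuration is its set of stepped bonds. Let $W(\Gamma)$ be the total weight of the allowed configurations with that pattern. Call a site \emph{flat}, \emph{rough} or \emph{mixed} if none, all or only some of its four bonds are stepped. Let $R$ and $M$ be the numbers of rough and mixed sites, and $P$ the number of flat sites in the box. A flat site is never adjacent to a rough one.

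Deleting $\Gamma$ splits the lattice into one infinite terrace and $k$ finite terraces. Contracting each terrace to a vertex gives a graph $G_\Gamma$, whose root is the infinite terrace. The single-site terraces are exactly the rough sites. We need three estimates.

First, every finite terrace of an allowed configuration has a lower neighbor. This remains true if we add an arbitrary number in $[0,1)$ to the height of each finite terrace, and $\mathcal L$ then changes by at most $S$. Comparing the sum with the integral gives
\begin{equation}
W(\Gamma)\le\xi^Se^{\delta S}\delta^{-k}I(G_\Gamma)
=(e^{2\delta}\lambda)^{S/2}\,\delta^{S/2-k}I(G_\Gamma).
\label{eq:W1}
\end{equation}

Second, let $c$ be the number of stepped bonds leaving a terrace, so that $S/2$ is the sum of $c/4$ over all terraces. A single-site terrace has $c/4-1=0$. A larger finite terrace has $c\ge6$, so $c/4-1\ge c/12$. Every terrace, including the infinite one, has at most $c$ mixed sites. Therefore
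\begin{equation}
S/2-k\ge M/12 .
\label{eq:iso}
\end{equation}

Third, $1/d\le4^{-(d-1)/3}$ for $d=1,2,3,4$. The sum of the $d_j$ over rough sites is at least the number of bonds joining two rough sites, which is at least $2R-3M/2$. Equation~(\ref{eq:eden}) then gives $I(G_\Gamma)\le4^{-R/3}2^M$.

Since $R\le S/2\le R+M$, these estimates combine, for $\delta\le1$, into
\begin{equation}
W(\Gamma)\le a^Rb^M,\qquad
a=4^{-1/3}e^{2\delta}\lambda,\qquad
b=2e^{2\delta}\max(1,\lambda)\,\delta^{1/12}.
\label{eq:W}
\end{equation}
Adjacent sites that are not mixed have the same type. A pattern is therefore determined by its mixed sites and the stepped bonds at them. With $N'=(L+2)^2$, this gives
\begin{equation}
\#\{\Gamma\text{ with }M\text{ mixed sites}\}\le\binom{N'}{M}14^M .
\label{eq:count}
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Critical behavior on the triakis lattice}

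Take the one-site cell and give every bond the same single-step energy, so that $v_i=x$. The central site cannot lie below its lowest corner. Hence
\[
Z^0=\sum_{m\ge0}w_m^3,\qquad
Z^+=\sum_{m\ge0}w_m^2w_{|m-1|},\qquad
Z^-=\sum_{m\ge0}w_mw_{|m-1|}^2 .
\]
The terms with $m=0,1$ cancel in the difference, leaving
\begin{equation}
Z^--Z^+=\sum_{m\ge2}w_mw_{m-1}(w_{m-1}-w_m).
\label{eq:sign}
\end{equation}
Thus $n=1$ without multiple steps, and $n<1$ whenever the step energy is finite and strictly increasing with step size. For the weights (\ref{eq:w}) put $p=x+x^2$ and $s=x^3/(1-y^3)$. Then $Z^0=1+s$, $Z^+=p+sy^2$ and $Z^-=p+sy$, and Theorem~1 gives
\begin{equation}
n=\left(\frac{p+sy^2}{p+sy}\right)^{3},\qquad
K=\frac{x\sqrt{(p+sy^2)(p+sy)}}{1+s}.
\label{eq:nK}
\end{equation}
Let $x_0=0.67069\ldots$ be the root in $(0,1)$ of $x^2/(1-x+x^2)=1/\sqrt3$.

\medskip\noindent\textbf{Theorem 2.} \emph{For each $\epsilon_1>-\tau$ the equation $K=K_c(n)$ has exactly one solution $T=T_c(\epsilon_1)$, and $K-K_c(n)$ has positive temperature derivative there. The function $T_c$ is analytic and increases strictly from $\tau/\ln\sqrt3$ to $T_c(\infty)=\tau/\ln(1/x_0)$. The value of $n$ at $T_c$ is an analytic, nonconstant function of $\epsilon_1$ with values in $(0,1)$. It tends to $1$ at both ends of the range, and}
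\begin{equation}
1-n\sim\frac{3x_0^3}{1+x_0}\,e^{-\epsilon_1/T_c(\infty)}\qquad(\epsilon_1\to\infty).
\label{eq:asym}
\end{equation}

\noindent\emph{Proof.} Let $\Phi(x,y)=\ln K-\ln K_c(n)$ for $0<x,y<1$. We show that both partial derivatives of $\Phi$ are positive wherever $\Phi=0$. Differentiation gives
\[
d\Phi=(\tfrac12-\theta)\,d\ln\frac{xZ^+}{Z^0}+(\tfrac12+\theta)\,d\ln\frac{xZ^-}{Z^0},\qquad
\theta=\frac{3n}{4\sqrt{2-n}\,(2+\sqrt{2-n})}\in(0,\tfrac14).
\]
It is enough to show that both ratios $xZ^\pm/Z^0$ have positive partial derivatives.

For the $x$ derivative, $p<2$ implies
\[
x\,\partial_x\ln\frac{xZ^\pm}{Z^0}>2+\frac{2sy^2}{2+sy^2}-\frac{3s}{1+s}.
\]
The right side is positive if $s\le2$. If $s>2$, then $y^2>y^3>1/2$, and the right side exceeds $(8+s^2)/[(4+s)(1+s)]$.

For the $y$ derivative we first bound $x$. With $t=y^{3/2}$,
\begin{equation}
K\ge x\,\frac{p+st}{1+s}\ge\frac{xp}{1+x^3}=\frac{x^2}{1-x+x^2}.
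\label{eq:Klow}
\end{equation}
The first step is the Cauchy--Schwarz inequality. The second follows from $(p+st)(1+x^3)-p(1+s)=st(1+x^3-pt)$ and $p\le1+x^3$. Since $K_c(n)<1/\sqrt3$, we have $\Phi>0$ for $x\ge x_0$.

The $y$ derivatives of $Z^+/Z^0$ and $Z^-/Z^0$ have the signs of
\begin{align*}
Q_+&=2+2x^3+y^3-3py\ \ge\ 3y\big[(1+x^3)^{2/3}-p\big],\\
Q_-&=1+x^3+2y^3-3py^2\ \ge\ 3y^2\big[(1+x^3)^{1/3}-p\big],
\end{align*}
where the bounds come from the arithmetic-geometric mean inequality. For $x\le0.65$ we have $p^3<1+x^3$, so both are positive. For $0.65<x<x_0$ we have $p^3<1.41<(1+x^3)^2$, so $Q_+>0$. In this range $p>1$, and Eq.~(\ref{eq:Klow}) gives $K\ge xt$. At a zero of $\Phi$ this forces $y^3\le1/(3x^2)$, hence $y<0.925$. Now $Q_-$ decreases in $y$, and at $y=0.925$ it decreases in $x$. It is therefore at least its value at $(x,y)=(0.6708,0.925)$, which exceeds $0.007$.

At fixed $\epsilon_1$, raising $T$ moves us up the curve $y=x^r$, where $r=1+\epsilon_1/\tau>0$. Along this curve $\Phi\to-\infty$ as $x\to0$, because $K\le2x$, and $\Phi>0$ for $x\ge x_0$. The slope is positive at every zero, so there is exactly one zero. The implicit function theorem shows that it is analytic and strictly increasing in $r$.

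At the zero, $1/4\le x<x_0$. As $r\to0$ we get $y\to1$ and $s\to\infty$, so that $n\to1$ and $x\to1/\sqrt3$. As $r\to\infty$ we get $y\to0$, so that $n\to1$ and $x\to x_0$, with $x-x_0=O(y)$. Expanding Eq.~(\ref{eq:nK}) gives $1-n\sim3x^2y/(1+x)$, and $y=xe^{-\epsilon_1/T}$ then yields Eq.~(\ref{eq:asym}). Finally, $n$ is nonconstant because it is less than one and tends to one. $\square$

\medskip
Combined with Nienhuis's solution, Theorems~1 and~2 show that $T_c$ is the critical temperature and that the exponents are those of Eq.~(\ref{eq:exps}). They vary continuously with $\epsilon_1$ and are constant on no interval. Since the mapping holds at every system size, this variation is not a crossover effect. Table~\ref{tbl} gives some values. Two features of the square-lattice data, that $n<1$ and that $T_c$ increases with $\epsilon_1$, hold here for all finite $\epsilon_1$.

\begin{table}[h]
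\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\epsilon_1$ & $\to-2$ & $-1$ & $0$ & $2$ & $6$ & $\infty$\\ \hline
$T_c$ & 3.64 & 4.24 & 4.36 & 4.53 & 4.76 & 5.01\\
$n$ & 1 & 0.838 & 0.822 & 0.833 & 0.891 & 1\\
$\beta/\nu$ & 0.125 & 0.101 & 0.099 & 0.100 & 0.109 & 0.125\\ \hline
\end{tabular}
\caption{The critical line of the triakis lattice for $\tau=2$, from Eqs.~(\ref{eq:Kc}), (\ref{eq:nK}) and (\ref{eq:exps}).}
\label{tbl}
\end{table}

Larger cells reach further. A cell with $j$ separate central sites has fugacity $(Z^+/Z^-)^{3j}$, and Theorem~1 allows the frame weights to be tuned to criticality. As $j$ and $\epsilon_1$ vary, every $n\in(0,1)$ occurs, including all the values fitted in Ref.~\cite{Drake}.

\subsection{The square-lattice model at the stability limit ($\epsilon_1\to-\tau$)}

For $\epsilon_1<0$ the variable $\lambda=Te^{2\epsilon_1/T}/(\tau+\epsilon_1)$ increases from $0$ to $\infty$ with $T$, so it can serve as the temperature. If $\epsilon_1\downarrow-\tau$ at fixed $\lambda$, then $\delta\to0$ and
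\[
T\sim\frac{2\tau}{\ln[\tau/(\tau+\epsilon_1)]}\to0 .
\]
In the next theorem the limit $L\to\infty$ is taken first.

\medskip\noindent\textbf{Theorem 3.} \emph{There is a constant $\mu$, with $1/2\le\mu\le4^{-1/3}$, such that the following hold as $\epsilon_1\downarrow-\tau$ at fixed $\lambda$.}
\begin{enumerate}
\item[(a)] \emph{The free energy converges to}
\begin{equation}
F(\lambda)=\max\{0,\ln(\mu\lambda)\}.
\label{eq:F}
\end{equation}
\item[(b)] \emph{For $\lambda<1/\mu$, the fraction of stepped bonds and the energy per site tend to $0$. For $\lambda>1/\mu$, they tend to $1$ and $2\tau$ respectively, and $\phi\to0$.}
\item[(c)] \emph{For $\lambda<4^{1/3}$, the probability that $h(u)>0$ is $O(\delta^{1/12})$, uniformly in $u$ and $L$. In particular $\phi\to1$.}
\end{enumerate}

\noindent\emph{Proof.} We suppress $\lambda$ where it is fixed.

\emph{Step 1: bounds on $f$.} Equations (\ref{eq:W}) and (\ref{eq:count}) give
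\[
1\le Z_L\le\max(1,a)^N(1+14b)^{N'}.
\]
Divide the box into $\ell\times\ell$ blocks, separated by single rows and columns. Setting $h=0$ on these lines gives $Z_L\ge Z_\ell^{\lfloor(L+1)/(\ell+1)\rfloor^2}$. Hence the limit $f$ exists and equals $\sup_\ell(\ell+1)^{-2}\ln Z_\ell$.

To bound $Z_\ell$ below, keep only the configurations whose $\ell^2$ heights are positive and distinct. All $D=2\ell^2+2\ell$ bonds are then stepped. Summing over growth orders and integer gaps, and using $e^t-1\le te^t$ and $q_j\le D$, we find
\[
Z_\ell\ge\xi^D\sum_{\rm orders}\prod_j\frac1{e^{\delta q_j}-1}
\ge\xi^D\delta^{-\ell^2}e^{-\delta D\ell^2}\,\mathbb E\Big[\prod_j\frac1{d_j}\Big]
\ge\xi^{2\ell}\Big(\frac{\lambda e^{-\delta D}\ell^2}{D}\Big)^{\ell^2}.
\]
The last step uses $\sum_jd_j=D$ and the arithmetic-geometric mean inequality. Taking $\ell=\lceil\ln^2\delta\rceil$, we conclude that
\begin{equation}
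\max\{0,\ln(\lambda/2)\}\le\liminf_{\delta\to0}f\le\limsup_{\delta\to0}f\le\max\{0,\ln(4^{-1/3}\lambda)\}.
\label{eq:bounds}
\end{equation}
For any $\eta>0$, the patterns with $M>\eta N$ have total weight at most
\begin{equation}
[15\max(1,a)]^{N'}b^{\eta N},
\label{eq:tail}
\end{equation}
provided $b\le1$. Since $b\to0$, it follows that $\langle M\rangle/N\to0$.

\emph{Step 2: comparison of two values of $\delta$.} The idea is that if $f$ is positive, large flat areas waste free energy, because they could be filled with mounds. To avoid paying for the rims of the mounds at the small value $\delta$, we do the filling in a second system with a larger value $\delta_0$.

Fix $\delta_0<1$ with $\xi_0=\sqrt{\lambda\delta_0}\le1$, and let $\delta<\delta_0$. Send a configuration $h$ with pattern $\Gamma$ to $h_0=\lfloor h\delta/\delta_0\rfloor$. A nondecreasing function of the heights preserves non-increasing paths, so $h_0$ is allowed. It has at most $S$ stepped bonds, and $\delta_0\mathcal L(h_0)\le\delta\mathcal L(h)+\delta_0S$. At most $(1+\delta_0/\delta)^k$ configurations with pattern $\Gamma$ have the same image. Let $W_0(\Gamma)$ be the total weight of the distinct images in the $\delta_0$ system. Using Eq.~(\ref{eq:iso}), $k\le N$ and $S\le2N+2L$, we obtain
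\begin{equation}
W(\Gamma)\le(\delta/\delta_0)^{S/2-k}(1+\delta/\delta_0)^ke^{\delta_0S}\,W_0(\Gamma)
\le e^{N\delta/\delta_0+2(N+L)\delta_0}\,W_0(\Gamma).
\label{eq:compare}
\end{equation}

Now fix $\ell$ and use the blocks of Step~1. Call a block \emph{empty} if it and the ring of sites around it consist of flat sites. If a block and its ring contain a flat site but no mixed site, the block is empty. A mixed site affects at most four blocks. The number $J$ of empty blocks therefore satisfies
\[
(\ell+1)^2(J+4M)\ge P-O(\ell L).
\]

In each empty block, add to $h_0$ any allowed configuration of the $\ell\times\ell$ system. The result is allowed: a site in the block can descend to the ring, and a path that crossed the block can follow the ring instead. For fixed $\Gamma$ this operation is injective, since the rings are unchanged, and the weights multiply. Thus
\begin{equation}
W_0(\Gamma)\,Z_\ell(\delta_0)^J\le Z_L(\delta_0).
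\label{eq:fill}
\end{equation}

Put $f_0=f(\delta_0)$ and $f_\ell=(\ell+1)^{-2}\ln Z_\ell(\delta_0)$, so that $0\le f_\ell\le f_0$. Equations (\ref{eq:compare}) and (\ref{eq:fill}) give, uniformly in $\Gamma$,
\[
W(\Gamma)e^{f_\ell P}\le\exp\big\{N(f_0+2\delta_0+\delta/\delta_0)+4(\ell+1)^2f_0M+o(N)\big\}.
\]
We sum this over patterns. By Eq.~(\ref{eq:count}), at most $\exp\{N\eta\ln(14e/\eta)+o(N)\}$ of them have $M\le\eta N$. By Eq.~(\ref{eq:tail}), the others contribute at most $1$ once $\delta$ is small enough. By Jensen's inequality the full sum is at least $Z_L(\delta)e^{f_\ell\langle P\rangle}$. Define $\rho(\delta)=\limsup_L\langle P\rangle/N$. Letting $L\to\infty$, $\delta\to0$, $\eta\to0$ and $\ell\to\infty$, in that order, we arrive at
\begin{equation}
\limsup_{\delta\to0}\,\big[f(\delta)+\rho(\delta)f(\delta_0)\big]\le f(\delta_0)+2\delta_0 .
\label{eq:key}
\end{equation}

\emph{Step 3: the kink.} Drop the nonnegative term $\rho f(\delta_0)$ from Eq.~(\ref{eq:key}) and take the lower limit as $\delta_0\to0$. This shows that $F=\lim_{\delta\to0}f$ exists. Restoring the term and letting $\delta_0\to0$ again gives $F\limsup\rho\le0$. So wherever $F>0$, the density of flat sites tends to zero. The density of mixed sites does too, and therefore $\langle S\rangle/2N\to1$.

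At fixed $\delta$, the function $N^{-1}\ln Z_L$ is convex in $\ln\lambda$, with slope $\langle S\rangle/2N$. Hence $F$ is convex and nondecreasing in $\ln\lambda$, and the slopes converge wherever $F$ is differentiable. Its slope is thus $1$ wherever $F>0$. With Eq.~(\ref{eq:bounds}), this proves (a) and the statements in (b) about stepped bonds.

The energy is $T\delta\mathcal L-\epsilon_1S$. Jensen's inequality gives
\[
\tfrac12\langle\delta\mathcal L\rangle\le\ln\frac{Z_L(\delta/2,2\lambda)}{Z_L(\delta,\lambda)}=O(N),
\]
uniformly for small $\delta$. Since $T\to0$ and $\epsilon_1\to-\tau$, the energy per site tends to $0$ or $2\tau$. A site at height zero has a level path to the exterior, so it is not rough. Thus $\phi\to0$ for $\lambda>1/\mu$, which completes (b).

\emph{Step 4: the flat phase.} A \emph{contour} is a connected component $V$ of the non-flat sites, together with the stepped bonds at those sites. The stepped bonds around any plaquette belong to one contour. The steps of a contour therefore define a height function $h_V$ that vanishes outside the box, and $h=\sum_Vh_V$. Along a path on which $h$ does not increase, neither $h_V$ nor $h-h_V$ increases. Both are therefore allowed, and their weights multiply to that of $h$. It follows that a given contour occurs with probability at most $a^Rb^M$, where $R$ and $M$ now count its own sites.

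Explore a contour from a given site in breadth-first order. At each site, record either that it is rough, or which of the $14$ mixed types it has and which of its at most three level neighbors lie in $V$. This record determines the contour, and it contains at least one mixed site. The contours with $t$ sites through a given site thus have total probability at most $(a+112b)^t-a^t$.

If $h(u)>0$, then $h_V(u)>0$ for some contour. That contour meets the row of $u$ on both sides of $u$, so it contains one of the $|V|$ sites immediately to the right of $u$. Hence
\[
{\rm Prob}[h(u)>0]\le\sum_{t\ge1}t\,\big[(a+112b)^t-a^t\big].
\]
For $\lambda<4^{1/3}$ we have $\lim_{\delta\to0}a<1$, and the sum is $O(b)=O(\delta^{1/12})$. This proves (c). $\square$

\section{Discussion}
\label{sec:discussion}

On framed lattices the correspondence observed in Ref.~\cite{Drake} is an identity. Its origin is that a step can be doubled from the inside but not from the outside, so that convex and concave bends have different free energies. The same asymmetry is present on the uniform square lattice, and we expect it to account for the measured exponents there. By analogy with Eq.~(\ref{eq:asym}), we also expect $1-n$ to be proportional to the Boltzmann factor $e^{-\epsilon_1/T_c}$ at large $\epsilon_1$. For $\tau=2$ this decay rate is $0.44$, whereas Eq.~(\ref{eq:conj}) gives $1/\pi$. These two expectations are heuristic.

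Theorem~3 concerns the other end of the range. An O$(1/2)$ critical point has no latent heat. The limit $\epsilon_1\to-\tau$ is instead a direct jump from a surface with almost no steps to one with a step on almost every bond. The natural picture is that the line of O$(n)$ critical points ends at some $\epsilon_1$ between $-2$ and $-1$, below the simulated range, and continues as a first-order line. We have not proved that the transition is first order at a fixed $\epsilon_1>-\tau$, so Eq.~(\ref{eq:conj}) is not rigorously excluded at any single value of $\epsilon_1$. Such a proof appears to need control of the boundary contribution to the free energy of the stepped phase.

Finally, Ref.~\cite{Drake} speculated that allowing corrals would give fugacities $1<n<2$ for $0<\epsilon_1<\infty$. On framed lattices this does not happen. If heights range over all integers with no restriction on corrals, the map $h\mapsto1-h$ shows that $Z_i^+=Z_i^-$. Each loop may then enclose either a mound or a hole, with equal weights, so $n=2$ for every $\epsilon_1$. On these lattices the varying fugacity requires both multiple steps and the no-corrals rule.

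\end{document}
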